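\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{dsfont}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathds{1}}
\newcommand{\PiM}{\Pi^{\mathrm M}}
\newcommand{\sg}{\operatorname{sg}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Martingale couplings without overshoot\\ and the optimal stability inequality for general costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
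\maketitle

\begin{abstract}
Jourdain and Margheriti proved that on the real line, the martingale constraint multiplies the optimal transport cost for $|x-y|$ by at most $2$. We find the optimal form of this inequality for every cost $c(|x-y|)$. Given a nondecreasing function $g$, the martingale transport cost for $c$ is bounded by the classical transport cost for $g$, for all marginals in the convex order, iff this is so for symmetric two-point marginals. In particular the constant $2$ is valid for all concave costs, the best constant for $|x-y|^\rho$ is $\sup_{x\ge1}(x+x^\rho)/(1+x)$, and the Strassen--Dudley theorem has a sharp martingale version. These results follow from the fact that any coupling $(X,Y)$ can be corrected into a martingale coupling $(X,Z)$ with the same marginals in which $Z$ never goes beyond $Y$. We also show that a single martingale coupling is optimal up to an absolute factor for all concave costs, where comparison with the classical cost now requires a factor larger than $2$. The construction extends to marginals which are not ordered.
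\end{abstract}

\section{Introduction}

For $d\in\N^*$, let $\mathcal P_1(\R^d)$ be the set of probability measures on the Euclidean space $\R^d$ with finite first moment. Given $\mu,\nu\in\mathcal P_1(\R^d)$, we write $\Pi(\mu,\nu)$ for the set of laws of pairs $(X,Y)$ with $X\sim\mu$ and $Y\sim\nu$, and $\PiM(\mu,\nu)$ for the subset of martingale couplings, defined by $\E[Y|X]=X$. By Strassen's theorem \cite{Strassen}, this subset is non-empty iff $\mu\le_{cx}\nu$, which means that $\int f\,d\mu\le\int f\,d\nu$ for every convex function $f$. We call cost any Borel function $c:\R_+\to\R_+$, and we set
\[
W_c(\mu,\nu)=\inf_{P\in\Pi(\mu,\nu)}\int c(|x-y|)\,P(dx,dy),\qquad
\mathcal M_c(\mu,\nu)=\inf_{M\in\PiM(\mu,\nu)}\int c(|x-y|)\,M(dx,dy).
\]
The same notation is used for functions with values in $[0,+\infty]$. When $c(r)=r^\rho$ with $\rho>0$, these quantities are written $W_\rho^\rho(\mu,\nu)$ and $\mathcal M_\rho^\rho(\mu,\nu)$. The main theorem of Jourdain and Margheriti \cite{JM20} is the stability inequality
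\begin{equation}\label{eq:JM}
\mathcal M_1(\mu,\nu)\le2W_1(\mu,\nu)\quad\text{for all }\mu\le_{cx}\nu\text{ in }\mathcal P_1(\R),
\end{equation}
where $2$ is the best constant.

Our main result (Theorem \ref{thm:main}) lists all the inequalities of this kind. For $0\le a\le b$, let
\[
c[a,b]=\frac{b\,c(a)+a\,c(b)}{a+b},\qquad\text{with }c[0,0]=c(0).
\]
Then, for every cost $c$ and every nondecreasing function $g:\R_+\to[0,+\infty]$,
\begin{equation}\label{eq:main}
\Big(\mathcal M_c(\mu,\nu)\le W_g(\mu,\nu)\text{ for all }\mu\le_{cx}\nu\text{ in }\mathcal P_1(\R)\Big)\iff\Big(c[a,b]\le g(a)\text{ for all }0\le a\le b\Big).
\end{equation}
The choice $c(r)=r$, $g(r)=2r$ gives back \eqref{eq:JM}. More generally, $\mathcal M_c\le2W_c$ for every nondecreasing subadditive cost, hence for every concave cost. For powers we get
\begin{equation}\label{eq:powers}
\mathcal M_\rho^\rho(\mu,\nu)\le K_\rho W_\rho^\rho(\mu,\nu),\qquad K_\rho=\sup_{x\ge1}\frac{x+x^\rho}{1+x},\qquad0<\rho\le1,
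\end{equation}
and $K_\rho$ is the best constant. For instance $K_{1/2}=(1+\sqrt2)/2$. With an indicator function as cost, we find that two measures in the convex order at Prokhorov distance $\varepsilon$ have a martingale coupling $M$ such that $M(|x-y|>\sqrt\varepsilon)\le\sqrt\varepsilon$, and that this is optimal for each $\varepsilon$. None of these bounds depends on the moments of the marginals.

The quantity $\mathcal M_c$ is the value of a martingale optimal transport problem, in the sense of Beiglb\"ock, Henry-Labord\`ere and Penkner \cite{BHP}. Its continuity with respect to the marginals in dimension one is due to Backhoff-Veraguas and Pammer \cite{BP} and Wiesel \cite{Wiesel}, and \eqref{eq:JM} is a step in the approximation theorem of Beiglb\"ock, Jourdain, Margheriti and Pammer \cite{BJMP}. The extensions of \eqref{eq:JM} known to us concern convex powers. For $\rho>1$, Jourdain and Margheriti \cite{JM22} bound $\mathcal M_\rho^\rho$ by a multiple of $W_\rho\sigma_\rho^{\rho-1}$, where $\sigma_\rho^\rho$ is the centred moment of order $\rho$ of $\nu$. In dimension $d\ge2$, Br\"uckerhoff and Juillet \cite{BJ} disproved \eqref{eq:JM}, and Jourdain and Shao \cite{JS} showed that the bound of \cite{JM22} holds iff $\rho\ge2$. The one dimensional proofs in \cite{JM20,JM22} correct the comonotonous coupling into a martingale coupling. Wiesel \cite{Wiesel} and Jourdain and Margheriti \cite{JMrearr} extended this correction to the couplings which satisfy a barycentre dispersion assumption. For nonconvex costs, optimal couplings are not monotone and depend on the cost (see McCann \cite{McCann}), so we need a correction which applies to every coupling.

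Section \ref{sec:overshoot} provides it. We show that for any pair $(X,Y)$ with marginals $\mu\le_{cx}\nu$, one can construct $Z\sim\nu$ such that
\begin{equation}\label{eq:intro}
\E[Z|X,Y]=X,\qquad Z\ge Y\text{ on }\{X\ge Y\},\qquad Z\le Y\text{ on }\{X\le Y\}.
\end{equation}
When $(X,Y)$ is comonotonous, this is the sign property of the explicit couplings of \cite{JM20}. Our proof is different and is not explicit. It is an extremal argument on potential functions, inspired by the balayage of Chacon and Walsh \cite{CW} and by the minimal stopping times of Monroe \cite{Monroe} (see Remark \ref{rk:Monroe}).

In Section \ref{sec:stability} we deduce \eqref{eq:main} and its consequences. We also treat asymmetric costs, and we check that in dimension $d\ge2$ only the bound by the total variation distance survives.

In Section \ref{sec:single} we ask whether one martingale coupling achieves the bound $2W_c$ for all concave costs at once. The answer is negative, but it becomes positive if $2$ is replaced by $6/\ln2$. The best constant for this question lies between $16/7$ and $6/\ln2$, and we do not determine it.

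Section \ref{sec:super} deals with marginals which are not in the convex order, and in particular with super and submartingale couplings. Two elementary lemmas are proved in Section \ref{sec:appendix}.

Throughout, $F_\eta$ and $F_\eta^{-1}$ are the distribution and quantile functions of a probability measure $\eta$ on $\R$, $x^\pm=\max(\pm x,0)$, and $\sg$ is the sign function. Relations between random variables hold almost surely.

\section{Martingale couplings without overshoot}\label{sec:overshoot}

\subsection{A simple example}

Let us first see that the couplings of \cite{JM20} do not give \eqref{eq:powers} when $\rho<1$, whatever the constant. Let $n\ge2$, and let $\mu$ and $\nu$ be uniform on $\{\pm1,\dots,\pm n\}$ and $\{\pm2,\dots,\pm(n+1)\}$ respectively. Then $\mu\le_{cx}\nu$ and $|F_\mu^{-1}-F_\nu^{-1}|=1$. Each coupling of \cite{JM20} sends $F_\mu^{-1}(u)$ either to $F_\nu^{-1}(u)$ or strictly in the opposite direction. All the mass thus travels a distance at least $1$, and the integral of $|x-y|^\rho$ is at least $1$.

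Consider now the coupling $(X,Y)$ which sends $\pm1$ to $\pm(n+1)$ and leaves the other points in place. It shows that $W_\rho^\rho(\mu,\nu)\le n^{\rho-1}$, which tends to $0$. Let $Z=X$ when $|X|\ge2$. When $|X|=1$, let $Z$ take the values $\pm(n+1)$ with conditional mean $X$. Then $Z\sim\nu$, \eqref{eq:intro} holds, and $\E[|Z-X|^\rho]\le(n+2)^\rho/n$.

\subsection{Definition and existence}

Let $\mu,\nu\in\mathcal P_1(\R)$. We assume no order between them in this subsection, since the proof is the same in general. Let
\[
\Delta=\Delta(\mu,\nu)=\sup_{t\in\R}\left(\int_\R|x-t|\,\mu(dx)-\int_\R|y-t|\,\nu(dy)\right).
\]
We have $\Delta\le W_1(\mu,\nu)$. Letting $t\to\pm\infty$, we see that $\Delta$ is at least the distance between the two means. In particular $\Delta\ge0$, and $\Delta=0$ if $\mu\le_{cx}\nu$. If $X\sim\mu$, $Z\sim\nu$ and $\mathcal G$ is a $\sigma$-field, the triangle and Jensen inequalities give $\E|X-t|\le\E|X-\E[Z|\mathcal G]|+\E|Z-t|$. Therefore
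\begin{equation}\label{eq:lower}
\E\big|\E[Z|\mathcal G]-X\big|\ge\Delta.
\end{equation}

Let $P\in\Pi(\mu,\nu)$. We say that a random vector $(X,Y,Z)$ with $(X,Y)\sim P$ has \emph{no overshoot} if
\begin{equation}\label{eq:def}
\E[(Z-Y)^+|X,Y]\le(X-Y)^+\quad\text{and}\quad\E[(Z-Y)^-|X,Y]\le(X-Y)^-.
\end{equation}
Then $Z$ is integrable. On $\{X\ge Y\}$ we have $Z\ge Y$ and $Y\le\E[Z|X,Y]\le X$, and on $\{X\le Y\}$ the reverse inequalities hold. It follows that
\begin{equation}\label{eq:defect}
\E|X-Y|-\E|Z-Y|=\E\big|\E[Z|X,Y]-X\big|.
\end{equation}

\begin{theorem}\label{thm:overshoot}
Let $\mu,\nu\in\mathcal P_1(\R)$ and $P\in\Pi(\mu,\nu)$. There exists a random vector $(X,Y,Z)$ with no overshoot such that
\[
(X,Y)\sim P,\qquad Z\sim\nu,\qquad\E\big|\E[Z|X,Y]-X\big|=\Delta(\mu,\nu).
\]
In particular, if $\mu\le_{cx}\nu$, then \eqref{eq:intro} holds and the law of $(X,Z)$ belongs to $\PiM(\mu,\nu)$.
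\end{theorem}

Let $\mathcal A$ be the set of laws $R$ of the vectors $(X,Y,Z)$ with $(X,Y)\sim P$ and no overshoot, endowed with the topology of weak convergence. For $R\in\mathcal A$, let $D_R\ge0$ be the quantity \eqref{eq:defect}, and let
\[
u_R(t)=\Delta-D_R+\E|Y-t|-\E|Z-t|,\qquad t\in\R.
\]
The function $u_R$ is $2$-Lipschitz, and $u_R\le\Delta+\E|Z-Y|\le\Delta+\int|x-y|\,dP$. We set
\[
\mathcal B=\{R\in\mathcal A\mid u_R(t)\ge0\text{ for all }t\in\R\}.
\]
The proof of Theorem \ref{thm:overshoot} consists in making $u_R$ as small as possible within $\mathcal B$. It uses two lemmas.

\begin{lemma}\label{lem:compact}
For each $t\in\R$, the map $R\mapsto u_R(t)$ is continuous on $\mathcal A$. The set $\mathcal B$ is non-empty and compact.
\end{lemma}

\begin{proof}
The set $\mathcal A$ is tight, because the law of $(X,Y)$ is fixed and $\E|Z|\le\E|Y|+\E|X-Y|$. Condition \eqref{eq:def} is equivalent to
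\[
\int_{\R^3}h(x,y)(z-y)^\pm\,R(dx,dy,dz)\le\int_{\R^2}h(x,y)(x-y)^\pm\,P(dx,dy)
\]
for both signs and all bounded continuous $h\ge0$. The left-hand side is lower semicontinuous in $R$. So $\mathcal A$ is closed, hence compact. Next,
\[
u_R(t)=\Delta-\E|X-Y|+\E|Y-t|-\E\big[|Z-t|-|Z-Y|\big].
\]
Only the last term depends on $R$. Its integrand is continuous, and its absolute value is at most $|Y-t|$, which is integrable and has a fixed law. Continuity follows by uniform integrability, and $\mathcal B$ is closed in $\mathcal A$. Finally, the law of $(X,Y,X)$ belongs to $\mathcal B$ by the definition of $\Delta$.
\end{proof}

\begin{lemma}\label{lem:improve}
Let $R\in\mathcal B$ and $(X,Y,Z)\sim R$. If $\PP(Z\ne Y,\ u_R(Z)>0)>0$, then there exists $R'\in\mathcal B$ such that $u_{R'}\le u_R$ and $u_{R'}\ne u_R$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ such that $A=\{|Z-Y|\ge\varepsilon,\ u_R(Z)\ge3\varepsilon\}$ has positive probability. Let $\xi$ be uniform on $\{-1,1\}$ and independent of $(X,Y,Z)$. Let $Z'=Z+\varepsilon\xi\1_A$, and let $R'$ be the law of $(X,Y,Z')$. Since $|Z-Y|\ge\varepsilon$ on $A$, we have $\E[(Z'-Y)^\pm|X,Y,Z]=(Z-Y)^\pm$. Hence $R'\in\mathcal A$ and $D_{R'}=D_R$. The identity $\frac12(|s+\varepsilon|+|s-\varepsilon|)=|s|+(\varepsilon-|s|)^+$ gives
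\[
u_{R'}=u_R-v,\qquad\text{where }v(t)=\E\big[\1_A(\varepsilon-|Z-t|)^+\big]\in[0,\varepsilon].
\]
The function $v$ is not zero, since $\int_\R v(t)\,dt=\varepsilon^2\PP(A)$. If $v(t)>0$, there is a point $z$ with $|z-t|<\varepsilon$ and $u_R(z)\ge3\varepsilon$. As $u_R$ is $2$-Lipschitz, we then have $u_R(t)\ge\varepsilon\ge v(t)$. So $u_{R'}\ge0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:overshoot}]
Let $(t_n)_{n\in\N}$ be dense in $\R$. The series $J(R)=\sum_n2^{-n}u_R(t_n)$ converges uniformly on $\mathcal B$. By Lemma \ref{lem:compact}, $J$ attains its minimum at some $R\in\mathcal B$. Let $(X,Y,Z)\sim R$, let $\eta$ be the law of $Z$, and consider the open set $O=\{u_R>0\}$. An element $R'$ as in Lemma \ref{lem:improve} would satisfy $J(R')<J(R)$, because $u_R$ and $u_{R'}$ are continuous. Therefore $Z=Y$ on $\{Z\in O\}$, and for every Borel set $B\subset O$,
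\[
\eta(B)=\PP(Z\in B,\ Z=Y)\le\nu(B).
\]
Consequently $F_\nu-F_\eta$ is nondecreasing on each connected component of $O$. Since
\[
u_R(t)-u_R(s)=2\int_s^t(F_\nu-F_\eta)(x)\,dx\qquad\text{for all }s\le t,
\]
the function $u_R$ is convex on each of these components. It is also continuous, nonnegative and bounded, so it is constant by Lemma \ref{lem:convex} below. Hence $F_\eta=F_\nu$ almost everywhere, that is $Z\sim\nu$. The inequality $u_R\ge0$ now reads $D_R\le\Delta$, and \eqref{eq:lower} gives the reverse inequality.
\end{proof}

\begin{remark}\label{rk:Monroe}
The idea behind this proof comes from the Skorokhod embedding problem. A Brownian motion started at $X$ and stopped when it first hits $Y$ embeds $\nu$. This is the trivial embedding attributed to Doob, and the stopped process is in general not uniformly integrable. Monroe \cite{Monroe} showed that below any embedding there is a minimal one, and that minimal embeddings of centred laws are uniformly integrable; see Cox \cite{Cox} for general starting laws. One may think of $Z$ as the position at such a minimal time. The argument above does not use these results.
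\end{remark}

\subsection{Optimality property}

For $x\ne y$, let $\Theta(x,y)$ be the set of laws with mean $x$ carried by the closed half-line which starts at $y$ and contains $x$. Let $\Theta(x,x)=\{\delta_x\}$. Property \eqref{eq:intro} says that the law of $Z$ given $(X,Y)$ lies in $\Theta(X,Y)$. The first point below shows that no element can be removed from these sets. The second one was proved in \cite{JM20} for the nondecreasing transport map.

\begin{proposition}\label{prop:optimality}
\begin{enumerate}[(i)]
\item Let $x\ne y$ and $\theta\in\Theta(x,y)$. There exist $\mu\le_{cx}\nu$ and $P\in\Pi(\mu,\nu)$ with $P(\{(x,y)\})=\mu(\{x\})>0$, such that every element of $\PiM(\mu,\nu)$ has conditional law $\theta$ at $x$.
\item Let $\mu\le_{cx}\nu$ in $\mathcal P_1(\R)$, and let $T$ be any Borel map which sends $\mu$ to $\nu$. Then
\[
\min_{M\in\PiM(\mu,\nu)}\int|y-T(x)|\,M(dx,dy)=\int|x-T(x)|\,\mu(dx).
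\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $P=\frac12\delta_{(x,y)}+\frac12\delta_y\otimes\theta$. Its marginals are $\mu=\frac12(\delta_x+\delta_y)$ and $\nu=\frac12(\theta+\delta_y)$, and $\mu\le_{cx}\nu$. As $y$ is an endpoint of the support of $\nu$, a martingale coupling must leave the mass at $y$ in place. It therefore sends $x$ to $\theta$.

(ii) Jensen's inequality gives the lower bound. For the upper bound, apply Theorem \ref{thm:overshoot} with $Y=T(X)$. By \eqref{eq:defect}, $\E|Z-T(X)|=\E|X-T(X)|$.
\end{proof}

\section{Stability inequality for general costs}\label{sec:stability}

\subsection{The optimal inequality}

With a cost $c$ we associate the nondecreasing function $\widehat c:\R_+\to[0,+\infty]$ defined by
\[
\widehat c(r)=\sup\{c[a,b]\mid0\le a\le r,\ b\ge a\}.
\]
A nondecreasing function $g$ satisfies the condition on the right of \eqref{eq:main} iff $g\ge\widehat c$. We can now state the main theorem. Its last point shows that the bound remains optimal when the whole distribution of the displacement is taken into account.

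\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item Let $\mu\le_{cx}\nu$ in $\mathcal P_1(\R)$ and $P\in\Pi(\mu,\nu)$. There exists $M\in\PiM(\mu,\nu)$ such that, simultaneously for all costs $c$,
\begin{equation}\label{eq:transfer}
\int c(|x-y|)\,M(dx,dy)\le\int\widehat c(|x-y|)\,P(dx,dy).
\end{equation}
\item Let $c$ be a cost and let $g:\R_+\to[0,+\infty]$ be nondecreasing. Then $\mathcal M_c(\mu,\nu)\le W_g(\mu,\nu)$ for all $\mu\le_{cx}\nu$ in $\mathcal P_1(\R)$ iff $g\ge\widehat c$.
\item Let $c$ be a cost and $\lambda$ a probability measure on $\R_+$. Consider the pairs $\mu\le_{cx}\nu$ in $\mathcal P_1(\R)$ which have a coupling $P$ such that $P(|x-y|>r)\le\lambda((r,+\infty))$ for all $r\ge0$. The supremum of $\mathcal M_c(\mu,\nu)$ over these pairs is equal to $\int\widehat c\,d\lambda$.
\end{enumerate}
\end{theorem}

The upper bounds come from the first of the next two lemmas and the lower bounds from the second, which juxtaposes copies of the two-point example of \cite{JM20}.

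\begin{lemma}\label{lem:conditional}
If $(X,Y,Z)$ has no overshoot, then $\E[c(|Z-X|)|X,Y]\le\widehat c(|X-Y|)$ for every cost $c$.
\end{lemma}

\begin{proof}
Let $S=Z-X$ on $\{X\ge Y\}$ and $S=X-Z$ on $\{X<Y\}$. For almost every $(x,y)$, the law $\theta$ of $S$ given $(X,Y)=(x,y)$ is carried by $[-r,+\infty)$, where $r=|x-y|$, and has a mean $e\le0$. Let us check that $\int c(|s|)\,\theta(ds)\le\widehat c(r)$.

If $e=0$, Lemma \ref{lem:twopoint} below shows that $\theta$ is a mixture of $\delta_0$ and of centred laws on pairs $\{-a,b\}$ with $0<a\le r$ and $b>0$. The integral of $c(|\cdot|)$ is $c(0)$ for the former and $c[a\wedge b,a\vee b]$ for the latter. Both are at most $\widehat c(r)$.

If $e<0$, we apply the previous case to the centred law $(1-\varepsilon)\theta+\varepsilon\delta_{(1-\varepsilon)|e|/\varepsilon}$, where $0<\varepsilon<1$. Since $c\ge0$, we get $(1-\varepsilon)\int c(|s|)\,\theta(ds)\le\widehat c(r)$, and we let $\varepsilon\to0$.
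\end{proof}

\begin{lemma}\label{lem:blocks}
Let $p_1,\dots,p_n\ge0$ have sum $1$, and let $0\le a_i\le b_i$ for $1\le i\le n$. There exist finitely supported measures $\mu\le_{cx}\nu$ with the following properties. Under some $P\in\Pi(\mu,\nu)$, the law of $|x-y|$ is $\sum_ip_i\delta_{a_i}$. The set $\PiM(\mu,\nu)$ has a single element $M$, and $\int c(|x-y|)\,dM=\sum_ip_i\,c[a_i,b_i]$ for every cost $c$.
\end{lemma}

\begin{proof}
Choose disjoint closed intervals $I_i$ with lengths $a_i+b_i$, and call $t_i$ their midpoints. Let
\[
\mu=\sum_{i=1}^n\frac{p_i}2\left(\delta_{t_i-\frac{b_i-a_i}2}+\delta_{t_i+\frac{b_i-a_i}2}\right),\qquad
\nu=\sum_{i=1}^n\frac{p_i}2\left(\delta_{t_i-\frac{b_i+a_i}2}+\delta_{t_i+\frac{b_i+a_i}2}\right).
\]
The coupling $P$ sends $t_i\pm\frac{b_i-a_i}2$ to $t_i\pm\frac{b_i+a_i}2$. The coupling $M$ splits each atom of $\mu$ in $I_i$ between the endpoints of $I_i$ and preserves its mean. By symmetry its second marginal is $\nu$. The endpoints are at distances $a_i$ and $b_i$ from the atom, which gives the value of the integral.

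Let now $(X,Z)$ be any martingale coupling between $\mu$ and $\nu$, and let $t\notin\bigcup_iI_i$. The function $|\cdot-t|$ is affine on each $I_i$, so
\[
\E|Z-t|=\E|X-t|=\E[(Z-t)\sg(X-t)].
\]
Hence $(X-t)(Z-t)\ge0$. It follows that $Z$ is an endpoint of the interval which contains $X$, and the martingale property then determines the law of $(X,Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i), let $M$ be the law of the pair $(X,Z)$ given by Theorem \ref{thm:overshoot}, and take expectations in Lemma \ref{lem:conditional}.

In (ii), the condition $g\ge\widehat c$ is sufficient by (i). Conversely, Lemma \ref{lem:blocks} with $n=1$ gives, for all $0\le a\le b$, a pair with $\mathcal M_c(\mu,\nu)=c[a,b]$ and $W_g(\mu,\nu)\le g(a)$. So the condition is necessary.

In (iii), the upper bound follows from (i) because $\widehat c$ is nondecreasing. For the lower bound, we use Lemma \ref{lem:blocks} with $p_i=1/n$, $a_n=0$, and $a_i\le F_\lambda^{-1}(i/n)$ for $i<n$. The law $\frac1n\sum_i\delta_{a_i}$ is then stochastically smaller than $\lambda$. Optimising over the $a_i$ and the $b_i$, we find that the supremum is at least
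\[
\frac1n\sum_{i=1}^{n-1}\widehat c\big(F_\lambda^{-1}(i/n)\big)\ge\int_0^{1-1/n}\widehat c\big(F_\lambda^{-1}(u)\big)\,du.
\]
The right-hand side tends to $\int\widehat c\,d\lambda$ as $n\to+\infty$.
\end{proof}

\subsection{Best constants}

\begin{corollary}\label{cor:constants}
Let $c$ be a nondecreasing cost which is positive on $(0,+\infty)$. The smallest constant $K\in[1,+\infty]$ such that $\mathcal M_c(\mu,\nu)\le KW_c(\mu,\nu)$ for all $\mu\le_{cx}\nu$ in $\mathcal P_1(\R)$ is
\[
K(c)=\sup_{0<a\le b}\frac b{a+b}\left(1+\frac{c(b)/b}{c(a)/a}\right).
\]
It is finite iff $\sup_{0<a\le b}\frac{c(b)/b}{c(a)/a}<+\infty$. If $c$ is subadditive, and in particular if $c$ is concave, then $\widehat c\le2c$ and $K(c)\le2$. For $c(r)=r^\rho$ with $0<\rho\le1$, $K(c)$ is the constant $K_\rho$ of \eqref{eq:powers}.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} (ii) with $g=Kc$. The expression under the supremum is $c[a,b]/c(a)$. It equals $1$ when $a=b$, so the case $a=0$ adds no constraint. The criterion for finiteness holds because $\frac12\le\frac b{a+b}\le1$. If $c$ is subadditive, then $c(b)\le\lceil b/a\rceil c(a)\le(1+b/a)c(a)$, so that $c[a,b]\le\frac{a+2b}{a+b}c(a)\le2c(a)$. For powers, set $x=b/a$.
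\end{proof}

\begin{remark}
The inequality $x^\rho\le1+\rho(x-1)$ shows that $1<K_\rho\le1+\rho$ for $0<\rho\le1$. For $\rho=1/2$, the supremum is attained at $x=(1+\sqrt2)^2$. If $c(r)/r$ is unbounded as $r\to+\infty$, then $\widehat c=+\infty$ on $(0,+\infty)$, and no finite nondecreasing $g$ satisfies $\mathcal M_c\le W_g$. This is why a further term, such as the moment in \cite{JM22}, is needed for $\rho>1$.
\end{remark}

For a probability measure $P$ on $\R^2$, let $\alpha(P)=\min\{\varepsilon\ge0\mid P(|x-y|>\varepsilon)\le\varepsilon\}$ be the Ky Fan distance between the two coordinates. The Strassen--Dudley theorem \cite[Corollary 11.6.4]{Dudley} states that the Prokhorov distance between two probability measures on $\R$ is $d_{\mathrm P}(\mu,\nu)=\min_{P\in\Pi(\mu,\nu)}\alpha(P)$. Here is its martingale version.

\begin{corollary}\label{cor:Prokhorov}
For all $\mu\le_{cx}\nu$ in $\mathcal P_1(\R)$, there exists $M\in\PiM(\mu,\nu)$ such that
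\[
\alpha(M)\le\sqrt{d_{\mathrm P}(\mu,\nu)}.
\]
For each $\varepsilon\in(0,1]$, there exist $\mu\le_{cx}\nu$ with $d_{\mathrm P}(\mu,\nu)=\varepsilon$ whose only martingale coupling satisfies $\alpha(M)=\sqrt\varepsilon$.
\end{corollary}

\begin{proof}
We may assume that $\varepsilon=d_{\mathrm P}(\mu,\nu)\in(0,1]$. Let $P\in\Pi(\mu,\nu)$ satisfy $\alpha(P)=\varepsilon$. Let $t=\sqrt\varepsilon\ge\varepsilon$ and $c=\1_{(t,+\infty)}$. Then $\widehat c\le1$ and $\widehat c(\varepsilon)\le\frac\varepsilon{\varepsilon+t}=\frac t{1+t}$. By \eqref{eq:transfer},
\[
M(|x-y|>t)\le t^2+(1-t^2)\frac t{1+t}=t.
\]
For the second statement, use Lemma \ref{lem:blocks} with $(p_1,a_1,b_1)=(1-\varepsilon,\varepsilon,t)$ and $(p_2,a_2,b_2)=(\varepsilon,1,1)$. Then $d_{\mathrm P}(\mu,\nu)\le\varepsilon$, and the same computation gives $M(|x-y|\ge t)\ge t$. Hence $t\le\alpha(M)\le\sqrt{d_{\mathrm P}(\mu,\nu)}\le t$.
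\end{proof}

\subsection{Asymmetric costs and higher dimension}

The equivalence \eqref{eq:main} extends to costs which depend on the signed displacement, provided that $g$ is sublinear.

\begin{proposition}\label{prop:asym}
Let $c:\R\to\R_+$ be Borel. Let $g:\R\to\R_+$ be nonincreasing on $\R_-$ and nondecreasing on $\R_+$, with $g(s)=o(|s|)$ as $|s|\to+\infty$. Then
\[
\inf_{M\in\PiM(\mu,\nu)}\int c(y-x)\,dM\le\inf_{P\in\Pi(\mu,\nu)}\int g(y-x)\,dP\quad\text{for all }\mu\le_{cx}\nu\text{ in }\mathcal P_1(\R)
\]
iff $c(0)\le g(0)$ and $\dfrac{b\,c(-a)+a\,c(b)}{a+b}\le g(-a)\wedge g(b)$ for all $a,b>0$.
\end{proposition}

\begin{proof}
Suppose that the conditions hold, and let $(X,Y,Z)$ be given by Theorem \ref{thm:overshoot}. By Lemma \ref{lem:twopoint}, the law of $Z-X$ given $(X,Y)$ is a mixture of $\delta_0$ and of centred laws on pairs $\{-a,b\}$, where $a\le X-Y$ if $X\ge Y$, and $b\le Y-X$ if $X\le Y$. So $\E[c(Z-X)|X,Y]\le g(Y-X)$.

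Conversely, the choice $\mu=\nu$ gives $c(0)\le g(0)$. Let $a,b>0$ and $\ell=a+b$. Let $\mu$ be uniform on $\{k\ell\mid0\le k<n\}$, and let $\nu$ be the convolution of $\mu$ with the centred law on $\{-a,b\}$. The atoms of $\nu$ are the points $t_k=k\ell-a$, $0\le k\le n$, and $|\cdot-t_k|$ has the same integral under $\mu$ and $\nu$. As in the proof of Lemma \ref{lem:blocks}, a martingale coupling crosses none of the $t_k$. It is therefore unique, and its cost is $(b\,c(-a)+a\,c(b))/\ell$. Another coupling sends the mass $a/(n\ell)$ from $0$ to $t_n$ and translates all the rest by $-a$. Its cost for $g$ is at most $g(-a)+g(n\ell)/n$, which tends to $g(-a)$. The bound by $g(b)$ is obtained by reflection.
\end{proof}

Without the growth assumption on $g$, the conditions remain sufficient but are no longer necessary. Indeed they fail for $c(s)=s^+$ and $g(s)=2s^+$, for which the inequality is equivalent to \eqref{eq:JM}.

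In dimension $d\ge2$, the counterpart of \eqref{eq:main} is degenerate. The example in the next proof is a variant of those of \cite{BJ,JS}.

\begin{proposition}\label{prop:dimension}
Let $d\ge2$, let $c$ be a cost with $c(0)=0$, and let $g:\R_+\to[0,+\infty]$ be nondecreasing. Then $\mathcal M_c(\mu,\nu)\le W_g(\mu,\nu)$ for all $\mu\le_{cx}\nu$ in $\mathcal P_1(\R^d)$ iff $g(r)\ge\sup c$ for all $r>0$.
\end{proposition}

\begin{proof}
Let $\mu\le_{cx}\nu$ be distinct, and let $p=(\mu-\nu)^+(\R^d)$. The convex order can be tested on Lipschitz convex functions, so $(\mu-\nu)^+/p\le_{cx}(\nu-\mu)^+/p$. We couple these two measures by Strassen's theorem and leave $\mu\wedge\nu$ in place. This gives $\mathcal M_c(\mu,\nu)\le p\sup c$. Every coupling satisfies $P(x\ne y)\ge p$, so the condition is sufficient.

Conversely, fix $s>0$ and $n\in\N^*$. Let $S$ have density $\frac1{2n}e^{-|x|/n}$, and let $\xi$ be independent of $S$ and uniform on $\{-1,1\}$. Let $\mu$ and $\nu$ be the respective laws of
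\[
\left(S,\tfrac1n\arctan S,0,\dots,0\right)\quad\text{and}\quad\left(S+s\xi,\tfrac1n\arctan S,0,\dots,0\right),
\]
so that $\mu\le_{cx}\nu$. Under a martingale coupling, the second coordinates have the same finite second moment and hence coincide. Since $\arctan$ is injective, the first coordinates then differ by $\pm s$. Thus $\mathcal M_c(\mu,\nu)=c(s)$.

Let $F$ and $G=\frac12(F(\cdot-s)+F(\cdot+s))$ be the distribution functions of $S$ and $S+s\xi$, and let $\varepsilon_n=n\ln\cosh(s/n)$. We have $F(t)\le\frac12e^{t/n}$, with equality for $t\le0$, hence $G(t)\le\frac12e^{(t+\varepsilon_n)/n}$. Moreover $G\ge F$ on $\R_-$, because the density of $S$ is a decreasing function of $|x|$. Therefore $F^{-1}-\varepsilon_n\le G^{-1}\le F^{-1}$ on $(0,\frac12]$, and by symmetry $|F^{-1}-G^{-1}|\le\varepsilon_n$ on $(0,1)$. Coupling the first coordinates comonotonously, we obtain $c(s)\le W_g(\mu,\nu)\le g(\varepsilon_n+4/n)$. Since $\varepsilon_n\to0$ and $s$ is arbitrary, the condition is necessary.
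\end{proof}

\section{On a single martingale coupling for all concave costs}\label{sec:single}

The coupling $M$ of Theorem \ref{thm:main} (i) depends only on $P$, but the best choice of $P$ depends on the cost. The next theorem shows that this dependence can be removed, at the price of a constant larger than $2$.

\begin{theorem}\label{thm:single}
Let $\kappa=6/\ln2$. For all $\mu\le_{cx}\nu$ in $\mathcal P_1(\R)$, there exists $M\in\PiM(\mu,\nu)$ such that
\begin{equation}\label{eq:single}
\int c(|x-y|)\,M(dx,dy)\le\kappa\,W_c(\mu,\nu)\quad\text{for every concave cost }c.
\end{equation}
This statement is false for every $\kappa<16/7$, and in particular for $\kappa=2$.
\end{theorem}

The proof uses a lemma on classical couplings. Up to the value of the constant, it is a form of the $K$-divisibility theorem of Brudnyi and Krugljak \cite{BK}. We prove it directly. The averaging over shifted geometric scales is a standard device in approximation algorithms, see for instance Goemans and Kleinberg \cite{GK}.

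\begin{lemma}\label{lem:single}
For all $\mu,\nu\in\mathcal P_1(\R)$, there exists $P\in\Pi(\mu,\nu)$ such that $\int c(|x-y|)\,dP\le\frac3{\ln2}W_c(\mu,\nu)$ for every concave cost $c$.
\end{lemma}

\begin{proof}
We may assume that $\mu\ne\nu$. For $r>0$, consider the distance $d_r(x,y)=|x-y|\wedge r$, and let $w(r)=\min_{P\in\Pi(\mu,\nu)}\int d_r\,dP$. The function $w$ is positive, nondecreasing and $1$-Lipschitz, and $w(r)\le r$.

\emph{Step 1.} Fix $\beta>0$ and $m\in\N^*$. Let $N\in\N$ satisfy $\beta4^N\ge w(m)$, and for $0\le k\le N$ let
\[
r_k=\max\{r\in(0,m]\mid w(r)\le\beta4^k\}.
\]
We start from the zero measure $\sigma_{-1}$. For $k=0,\dots,N$, we choose a minimiser $P_k$ of $\int d_{r_k}\,dP$ among the couplings $P\in\Pi(\mu,\nu)$ such that $P\ge\sigma_{k-1}$. We call $T_k$ the minimum, and $\sigma_k$ the restriction of $P_k$ to $\{|x-y|\le r_k\}$. Since $(r_k)$ is nondecreasing, so is $(\sigma_k)$.

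Let $k\ge1$. The measure $P_k-\sigma_{k-1}$ is optimal for $d_{r_k}$ between its own marginals. By the Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Villani}, its cost is the supremum of
\[
\int f\,d(\mu-\nu)-\int\big(f(x)-f(y)\big)\,\sigma_{k-1}(dx,dy)
\]
over the functions $f$ which are $1$-Lipschitz for $d_{r_k}$. This cost is therefore at most $w(r_k)+\int d_{r_k}\,d\sigma_{k-1}$. Moreover $\int d_{r_k}\,d\sigma_{k-1}=\int d_{r_{k-1}}\,d\sigma_{k-1}\le T_{k-1}$. Hence $T_k\le\beta4^k+2T_{k-1}$. As $T_0\le\beta$, we get $T_k\le2\beta4^k$ by induction.

The last coupling $P^{\beta,m}=P_N$ dominates each $\sigma_k$, so
\[
\int d_{r_k}\,dP^{\beta,m}\le\int d_{r_k}\,d\sigma_k+r_k\big(1-\sigma_k(\R^2)\big)=T_k.
\]
Let $r\le m$, and let $k$ be the smallest nonnegative integer such that $\beta4^k\ge w(r)$. Then $k\le N$ and $r\le r_k$, so that
\begin{equation}\label{eq:scale}
\int d_r\,dP^{\beta,m}\le2\beta4^k.
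\end{equation}

\emph{Step 2.} Let $\beta_j=4^{-j/m}/m$ and $Q_m=\frac1m\sum_{j=0}^{m-1}P^{\beta_j,m}$. Fix $r>0$ and take $m\ge\max(r,1/w(r))$. Let $k_j$ be the integer in \eqref{eq:scale} for $\beta=\beta_j$. The $m$ numbers $\beta_j4^{k_j}$ are distinct terms of a geometric sequence with ratio $4^{1/m}$, and they are all smaller than $4w(r)$. Hence
\[
\int d_r\,dQ_m\le\frac{2w(r)}m\sum_{i=1}^m4^{i/m}\underset{m\to+\infty}{\longrightarrow}\frac3{\ln2}\,w(r).
\]
Any limit point $P$ of $(Q_m)$ in the compact set $\Pi(\mu,\nu)$ thus satisfies $\int d_r\,dP\le\frac3{\ln2}w(r)$ for all $r>0$.

\emph{Step 3.} A concave cost $c$ is nondecreasing, because it is nonnegative. Let $c_n$ be the piecewise affine interpolation of $c$ on $2^{-n}\N\cap[0,n]$, extended by $c(n)$ beyond $n$. Then $c_n$ increases to $c$ pointwise, and $c_n(|x-y|)$ is a finite sum $c(0)+\sum_i\gamma_id_{s_i}(x,y)$ with $\gamma_i\ge0$ and $s_i>0$. Therefore
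\[
\int c_n(|x-y|)\,dP\le\frac3{\ln2}\Big(c(0)+\sum_i\gamma_iw(s_i)\Big)\le\frac3{\ln2}W_{c_n}(\mu,\nu)\le\frac3{\ln2}W_c(\mu,\nu).
\]
We conclude by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Apply Theorem \ref{thm:main} (i) to the coupling of Lemma \ref{lem:single}. A nonzero concave cost is nondecreasing and positive on $(0,+\infty)$, so $\widehat c\le2c$ by Corollary \ref{cor:constants}. This proves \eqref{eq:single} with $\kappa=6/\ln2$.

For the lower bound, let $\mu$ be uniform on $\{\pm(n^2+5k)\mid0\le k<n\}$ and $\nu$ uniform on $\{\pm(n^2+5k+4)\mid0\le k<n\}$. Then $\mu\le_{cx}\nu$ and $W_1(\mu,\nu)\le4$. Let $c(r)=r\wedge4$. Sending $\pm n^2$ to $\pm(n^2+5n-1)$, and every other atom one unit towards the origin, we see that $W_c(\mu,\nu)\le1+3/n$.

Let $(X,Z)$ be a martingale coupling between $\mu$ and $\nu$. The variable $V=|Z|-|X|$ takes its values in $4+5\mathbb Z$, and it satisfies $V\le5n$ and $\E[V]=4$. Let $p=\PP(V=-1)$. On the one hand,
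\[
\E[|Z-X|\wedge4]\ge\E[|V|\wedge4]=4-3p.
\]
On the other hand, the martingale property gives $4=\E[|Z|-Z\sg(X)]\ge2n^2\,\PP(XZ<0)$. The variable $(Z-X)\sg(X)$ is centred and equals $V$ on $\{XZ>0\}$. Hence
\[
\E|Z-X|\ge2\E\big[V^+\1_{\{XZ>0\}}\big]\ge2\big(4+\E[V^-]\big)-\frac{20}n\ge8+2p-\frac{20}n.
\]
If the law of $(X,Z)$ satisfies \eqref{eq:single}, then $\kappa(1+3/n)\ge4-3p$ and $4\kappa\ge8+2p-20/n$. Eliminating $p$, we get $(14+6/n)\kappa\ge32-60/n$. Letting $n\to+\infty$ gives $\kappa\ge16/7$.
\end{proof}

\section{Super and submartingale couplings}\label{sec:super}

We write $\mu\le_{dcx}\nu$ (resp.\ $\mu\le_{icx}\nu$) if $\int f\,d\mu\le\int f\,d\nu$ for every nonincreasing (resp.\ nondecreasing) convex function $f$. Under these assumptions, super (resp.\ sub) martingale couplings are built in \cite{JM20} from the comonotonous coupling. Theorem \ref{thm:overshoot} does the same from any coupling, and it also covers marginals which satisfy no order relation.

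We call drift of a coupling $(X,Z)$ the number $\E|\E[Z|X]-X|$, which vanishes exactly for martingale couplings. The fact that its minimum over $\Pi(\mu,\nu)$ is $\Delta(\mu,\nu)$, which we recover below, is the one dimensional case of a duality formula of Gozlan, Roberto, Samson and Tetali \cite{GRST}.

\begin{proposition}\label{prop:super}
Let $\mu,\nu\in\mathcal P_1(\R)$ and $P\in\Pi(\mu,\nu)$. There exists $M\in\Pi(\mu,\nu)$ with minimal drift which satisfies \eqref{eq:transfer} for all costs $c$, as well as
\[
\int|x-y|\,M(dx,dy)\le2\int|x-y|\,P(dx,dy)-\Delta(\mu,\nu).
\]
If $\mu\le_{dcx}\nu$ (resp.\ $\mu\le_{icx}\nu$), then $M$ is a supermartingale (resp.\ submartingale) coupling.
\end{proposition}

\begin{proof}
Let $M$ be the law of the pair $(X,Z)$ given by Theorem \ref{thm:overshoot}. By Jensen's inequality its drift is at most $\Delta$, so it is minimal by \eqref{eq:lower}. Lemma \ref{lem:conditional} gives \eqref{eq:transfer}. By \eqref{eq:defect},
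\[
\E|Z-X|\le\E|Z-Y|+\E|Y-X|=2\E|X-Y|-\Delta.
\]
Suppose that $\mu\le_{dcx}\nu$. From $|x-t|=2(t-x)^++x-t$ we deduce that $\Delta\le\E[X]-\E[Z]$. Thus $\E|X-\E[Z|X]|\le\E[X-\E[Z|X]]$, which forces $\E[Z|X]\le X$. If $\mu\le_{icx}\nu$, we argue in the same way with $|x-t|=2(x-t)^+-(x-t)$.
\end{proof}

Consequently, Theorem \ref{thm:main}, Corollaries \ref{cor:constants} and \ref{cor:Prokhorov}, and Theorem \ref{thm:single} hold for arbitrary $\mu,\nu\in\mathcal P_1(\R)$ once $\PiM(\mu,\nu)$ is replaced by the set of couplings with minimal drift. The upper bounds only use \eqref{eq:transfer}, and the examples which give the lower bounds are unchanged.

\section{Appendix}\label{sec:appendix}

The first lemma is the classical decomposition of a centred law into two-point laws. We recall its proof for completeness.

\begin{lemma}\label{lem:twopoint}
Every centred $\theta\in\mathcal P_1(\R)$ is a mixture of $\delta_0$ and of the laws $\theta_{s,t}=\frac{t\delta_s-s\delta_t}{t-s}$, where $s<0<t$ belong to the support of $\theta$.
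\end{lemma}

\begin{proof}
If $\theta\ne\delta_0$, then $\gamma=\int t^+\,\theta(dt)=\int s^-\,\theta(ds)$ is positive. By Fubini's theorem,
\[
\theta=\theta(\{0\})\,\delta_0+\iint_{\{s<0<t\}}\theta_{s,t}\,\frac{t-s}\gamma\,\theta(ds)\,\theta(dt).
\]
Comparing total masses shows that the weights add up to $1$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $u:\R\to\R_+$ be bounded and continuous. If $u$ is convex on each connected component of $\{u>0\}$, then $u$ is constant.
\end{lemma}

\begin{proof}
A bounded convex function on $\R$ is constant, so it is enough to show that $u$ is convex. Let $a<b$, and let $\ell$ be the affine function which agrees with $u$ at $a$ and $b$. Suppose that the maximum of $u-\ell$ on $[a,b]$ is positive, and let $t\in(a,b)$ be the largest point where it is attained. Then $u(t)>\ell(t)\ge0$, so $u-\ell$ is convex in a neighbourhood of $t$. Having a local maximum at $t$, it is constant near $t$. This contradicts the choice of $t$.
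\end{proof}

\end{document}
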